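\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Erw}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\mDD}{m_{\mathrm{DD}}}
\newcommand{\minf}{m_{\mathrm{inf}}}
\newcommand{\mG}{m_{\mathrm{inf},\Gamma}}

\begin{document}

\title{Sparsity-Constrained Group Testing:\\ Short Proofs of the Non-Adaptive Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gebhard et al.\ studied non-adaptive group testing with $k=n^\theta$ infected individuals among $n$, when each individual may be tested at most $\Delta$ times, or when each test may hold at most $\Gamma=\Theta(1)$ individuals. We give short proofs of their two sharp thresholds: the optimality of the DD algorithm for $\Delta$-divisible individuals in the dense regime, and the optimality of SCOMP for $\Gamma$-sized tests at every density. Both converses rest on one observation. In any design of maximum degree $D$, under independent infections, the number of disguised infected individuals has variance at most $(D+1)^2$ times its mean. The achievability bounds need only elementary first and second moment estimates. We also show that their further claim, that DD is optimal up to a factor $\eul$ at every density, is false when $\Delta$ is small. For $\theta<1/2$ and growing $\Delta$ we replace it by showing that exhaustive search meets their converse exactly.
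\end{abstract}

\section{Introduction}

In group testing, which goes back to Dorfman \cite{Dorfman}, one has to find $k$ infected individuals in a population of size $n$. A test takes a pool of individuals and reports whether any of them is infected, and the number $m$ of tests should be as small as possible; see \cite{survey} for a survey. We work in the following setting.
\begin{itemize}
\item Tests are \emph{noiseless} and, unless stated otherwise, \emph{non-adaptive}: all pools are fixed beforehand.
\item The infected set is a uniformly random set of size $k=n^\theta$, for a constant $\theta\in(0,1)$.
\item It must be found exactly, \emph{with high probability} (w.h.p.), that is, with probability $1-o(1)$.
\end{itemize}
Samples are finite and large pools dilute them. This motivates two restrictions, which are studied one at a time.
\begin{itemize}
\item \emph{$\Delta$-divisible individuals:} nobody takes part in more than $\Delta$ tests.
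\item \emph{$\Gamma$-sized tests:} no pool has more than $\Gamma$ members.
\end{itemize}

\subsection{Related Work}

Gandikota et al.\ \cite{GGJZ} gave upper and lower bounds under both restrictions. Gebhard et al.\ \cite{G} sharpened them, using the DD and SCOMP algorithms of \cite{ABJ}. With $d=\lfloor\theta/(1-\theta)\rfloor$, their results involve the quantities
\begin{gather*}
\minf=\Delta k\max\{\eul^{-1}(n/k)^{1/\Delta},\,k^{1/\Delta}\},\qquad
\mDD=\Delta k\max\{(n/k)^{1/\Delta},\,k^{1/\Delta}\},\\
\mG=\max\Big\{\frac{(d+1)n}{\Gamma},\,\frac{2n}{\Gamma+1}\Big\}.
\end{gather*}
Their main non-adaptive statements are as follows.
\begin{itemize}
\item \underline{$\Delta$-divisible individuals}: $\minf$ tests are necessary \cite[Thms.~III.1, III.2]{G}, and $\mDD$ tests suffice for DD \cite[Thm.~III.3]{G}. The two quantities agree for $\theta\ge1/2$.
\item \underline{$\Gamma$-sized tests}: for $\Gamma=\Theta(1)$, $\mG$ tests are necessary \cite[Thm.~IV.1]{G} and suffice for SCOMP \cite[Thms.~IV.10, IV.18]{G}.
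\end{itemize}
Tan and Scarlett \cite{TS} obtained the counting converse and a bound for DD at the same time. Tan, Tan and Scarlett \cite{TTS} later treated growing $\Gamma$.

Converses of this kind look for \emph{disguised} individuals, whose status does not affect any test. Bounding the probability of being disguised by a correlation inequality is due to M\'ezard and Toninelli \cite{MT} and Aldridge \cite{A}. The difficulty is to pass from a large expected number of such individuals to their existence, in an arbitrary design. In \cite{CGHL2,BPS}, and for $\Gamma$-sized tests in \cite{G}, this is done by extracting individuals that are far apart. For $\Delta$-divisible individuals, \cite{G} prunes the design, exposes the infections in rounds and compares with a model of disjoint tests. The DD bounds of \cite{G} go through conditioned multinomial models and local limit estimates.

\subsection{Contributions}

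We reprove the two thresholds without these constructions, and without using any result of \cite{G}.
\begin{itemize}
\item \underline{$\Delta$-divisible individuals.}
\begin{itemize}
\item \textbf{(Converse -- Theorems \ref{thm:count} and \ref{thm:dconv})} Both lower bounds are proved in full, for all $\Delta=o(\ln n)$.
\item \textbf{(Achievability -- Theorem \ref{thm:dd})} We obtain the DD bound of \cite{G}, with the same error probability, whenever $\theta>\Delta/(2\Delta-1)$ or $\Delta=\omega(\sqrt{\ln n})$. This includes the sharp threshold for $\theta>1/2$ and $\Delta\to\infty$.
\item \textbf{(Correction -- Theorems \ref{thm:ddconv} and \ref{thm:ml})} Outside this range that bound is false, except possibly when $\Delta$ is fixed and $\theta=\Delta/(2\Delta-1)$. In that one case we prove it only with a larger constant error probability. For $\theta<1/2$ and $\Delta\to\infty$, exhaustive search attains $\minf$. These two theorems are not needed for the others.
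\end{itemize}
\item \underline{$\Gamma$-sized tests.} \textbf{(Theorems \ref{thm:gconv}--\ref{thm:scomp})} The converse and both achievability results are proved in full, for the same designs and algorithms as in \cite{G}.
\end{itemize}
We do not revisit the adaptive algorithms of \cite{G}, whose analysis is already short.

Three steps shorten the converses, and we have not found them in earlier proofs. Counting outcomes removes the need to find disguised \emph{uninfected} individuals (Lemma~\ref{lem:outcomes}). The Efron--Stein inequality handles all dependencies at once (Proposition~\ref{prop:main}). Giving a test $a$ the weight $1/|a|$ selects the individuals that are likely to be disguised.

Several other ingredients are borrowed. Schumacher and T\"aufer \cite{ST} applied Efron--Stein to the number of false positives in certain regular designs. The coupling with independent infections comes from \cite{CGHL2}. Theorem~\ref{thm:count} uses the count of \cite{G,TS}, which builds on \cite{BJA}. From \cite{G} we also keep the designs, the hypergeometric ratio \eqref{eq:hand}, the count of degree-one individuals and the distance-four observation for SCOMP. An expression of the same form as \eqref{eq:dd} appears in \cite[Thm.~2]{TTS} for another design, and to our recollection the factor $k^{1/\Delta^2}$ discussed below already occurs in the upper bound of \cite{TS}. Theorem~\ref{thm:ml} uses a union bound organised by overlap, as in \cite{CGHL1}.

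\section{Fundamentals of Non-Adaptive Group Testing}

\subsection{General Notation}

A design is a bipartite graph between a set $V$ of $n$ individuals and $m$ tests. We identify a test $a$ with its set of members. We write $\partial x$ for the set of tests containing $x$, and $\partial S=\bigcup_{x\in S}\partial x$. The infected set is $K$, so the algorithm sees the \emph{outcome} $\partial K$. In converses we condition on any randomness in the design and the algorithm, and so treat both as deterministic. Throughout, $\eps>0$ is a constant, $\eps<1$ in converses, and $n$ is large.

\subsection{Pooling Schemes}

The three random designs below may have double edges. As in \cite{G}, we assume the divisibility conditions that they require.
\begin{itemize}
\item In $\cG_\Delta$, every individual makes $\Delta$ independent uniform choices of a test.
\item In $\cG_\Gamma$, every test has $\Gamma$ half-edges and every individual has $m\Gamma/n$. They are joined by a uniform perfect matching (the configuration model).
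\item In $\cG_\Gamma^*$, a configuration model joins $(\Gamma-1)m/2$ individuals of degree two to $m$ tests of degree $\Gamma-1$. Each remaining individual is added to one random test, with at most one addition per test. There is room for them exactly when $m\ge 2n/(\Gamma+1)$.
\end{itemize}

\subsection{Choice of Recovery Algorithm}

Call an individual a \emph{survivor} if it lies in no negative test. All infected individuals survive, and $V_{0+}$ denotes the set of uninfected survivors. DD declares an individual infected if it is the only survivor in some positive test. It therefore never declares an uninfected individual.

SCOMP starts from the output of DD. A positive test is \emph{unexplained} if it has no declared member. As long as such a test exists, SCOMP declares a survivor lying in the largest number of unexplained tests. If DD succeeds, there is no unexplained test and SCOMP succeeds too.

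\subsection{The Combinatorics of Disguised Individuals}

A member $x$ of a set $S\subseteq V$ is \emph{disguised in $S$} if $\partial x\subseteq\partial(S\setminus\{x\})$. Let $X(S)$ be the number of disguised members of $S$. The function $X$ is increasing.

\begin{lemma}\label{lem:outcomes}
Suppose that the sets $\partial x$, $x\in V$, take $n'$ distinct values. Then every algorithm succeeds with probability at most
\[
\min\big\{\pr(X(K)=0),\ (n'/n)^k\big\}+\frac{k}{n-k+1}.
\]
\end{lemma}

\begin{IEEEproof}
An algorithm is correct on at most one $k$-set per outcome. Its success probability is thus at most the number of outcomes divided by $\binom nk$. A $k$-set with a disguised member has the same outcome as some $(k-1)$-set. Such sets therefore produce at most $\binom n{k-1}=\frac{k}{n-k+1}\binom nk$ outcomes.

There are $\pr(X(K)=0)\binom nk$ other $k$-sets. The members of each have pairwise distinct neighbourhoods, so these sets also produce at most $\binom{n'}k\le(n'/n)^k\binom nk$ outcomes.
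\end{IEEEproof}

\subsection{The Variance Bound}

Put $p=(k-k^{2/3})/n$. The next proposition reduces the converses to estimating an explicit sum.

\begin{proposition}\label{prop:main}
In an arbitrary design, let $U$ be a set of individuals of degree at most $D$, and let
\[
\mu=p\sum_{x\in U}\ \prod_{a\in\partial x}\big(1-(1-p)^{|a\cap U|-1}\big).
\]
Then every algorithm succeeds with probability at most $\big(1+\mu/(D+1)^2\big)^{-1}+o(1)$, uniformly in the design, $U$ and $D$.
\end{proposition}

\begin{IEEEproof}
Let $S$ contain each member of $U$ independently with probability $p$, and write $X=X(S)$. For $x\in U$, the events $(a\setminus\{x\})\cap S\ne\emptyset$, $a\in\partial x$, are increasing and do not involve $x$. Harris' inequality (Lemma~\ref{lem:harris}) gives $\Erw X\ge\mu$.

Call $x,y\in S$ \emph{partners} if some test meets $S$ in exactly $\{x,y\}$. Each member of $S$ has at most $D$ partners. Deleting $y$ from $S$ can remove the disguise only of partners of $y$. Hence $\delta_y=X(S)-X(S\setminus\{y\})$ is at most the number of disguised individuals among $y$ and its partners. Consequently,
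\[
0\le\delta_y\le D+1\qquad\text{and}\qquad\sum_{y\in S}\delta_y\le(D+1)X .
\]
The Efron--Stein inequality (Lemma~\ref{lem:es}) yields
\[
\Var X\le\Erw\sum_{y\in S}\delta_y^2\le(D+1)^2\,\Erw X .
\]
We may assume $\mu>0$. Then $\pr(X=0)\le\Var X/\Erw[X^2]\le(1+\mu/(D+1)^2)^{-1}$ by Cauchy--Schwarz.

Finally, generate $S$ as $S'\cap U$, where $S'$ contains each individual independently with probability $p$. By Chebyshev's inequality, $|S'|\le k$ w.h.p. On this event, adding uniformly random individuals extends $S'$ to a uniform $k$-set $K\supseteq S$. Thus $\pr(X(K)=0)\le\pr(X=0)+o(1)$, and Lemma~\ref{lem:outcomes} applies.
\end{IEEEproof}

\section{Non-Adaptive Group Testing with $\Delta$-Divisible Individuals}

\subsection{Results}

We begin with the two converses.

\begin{theorem}\label{thm:count}
If $\Delta=o(\ln n)$ and $m\le(1-\eps)\eul^{-1}\Delta k(n/k)^{1/\Delta}$, then every procedure that tests each individual at most $\Delta$ times, adaptively or not, fails w.h.p.
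\end{theorem}

\begin{theorem}\label{thm:dconv}
Let $\theta/(1-\theta)<\Delta=o(\ln n)$ and $m\le(1-\eps)\Delta k^{1+1/\Delta}$. On every design with individual degrees at most $\Delta$, every algorithm fails with probability $\Omega(1)$. If $\Delta\to\infty$, it fails w.h.p.
\end{theorem}

The remaining theorems concern $\cG_\Delta$. For these we assume, as in \cite{G}, that $2\le\Delta\le(\ln n)^{1-\delta}$ for a constant $\delta>0$. We write $\ell=k\Delta/m$.

\begin{theorem}\label{thm:dd}
On $\cG_\Delta$, DD fails with probability at most
\begin{equation}\label{eq:dd}
(1+o(1))\,k\Big(\ell+\frac nk\,\ell^\Delta\Big)^{\Delta}+O(k^{-1/8}).
\end{equation}
In particular, let $m\ge(1+\eps)\mDD$, and suppose that (a) $\theta>\Delta/(2\Delta-1)$ or (b) $\Delta=\omega(\sqrt{\ln n})$. Then DD succeeds with probability at least $1-(1+o(1))(1+\eps)^{-\Delta}-O(k^{-1/8})$.
\end{theorem}

For $\theta>1/2$ and $\Delta\to\infty$, Theorems \ref{thm:dconv} and \ref{thm:dd} give the sharp threshold $\Delta k^{1+1/\Delta}$, attained by DD. In \cite[Thm.~III.3]{G}, the last conclusion of Theorem~\ref{thm:dd} is stated without (a) or (b). The next theorem shows that it does not hold in that generality.

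\begin{theorem}\label{thm:ddconv}
If $n\ell^\Delta/k^{1-1/\Delta}\to\infty$, then DD fails w.h.p.\ on $\cG_\Delta$. This happens in each of the following cases:
\begin{itemize}
\item[(c)] $\Delta$ is fixed, $\theta<\Delta/(2\Delta-1)$ and $m=O(\mDD)$;
\item[(d)] $\theta\le1/2$, $\Delta=O(\sqrt{\ln n})$ and $m\le(1+\eps)\mDD$, for a small enough constant $\eps>0$;
\item[(e)] $\theta\le1/2$ and $m\le\mDD$.
\end{itemize}
\end{theorem}

Cases (c) and (d) contradict \cite[Thm.~III.3]{G}, while (e) contains \cite[Thm.~III.4]{G}. The problem lies in \cite[Claim~III.18]{G}. The multinomial model used there fills a place in a positive test with a member of $V_{0+}$ with probability $|V_{0+}|/n$. However, all edges of $V_{0+}$ end in positive tests, and these carry only a fraction of about $\ell$ of all edges. The true frequency is thus larger by a factor of about $1/\ell$, and the event conditioned on is far less likely than claimed.

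For $\Delta\to\infty$, Theorems \ref{thm:dconv}--\ref{thm:ddconv} place the threshold of DD on $\cG_\Delta$ at
\[
\Delta k\max\big\{(n/k)^{1/\Delta}k^{1/\Delta^2},\ k^{1/\Delta}\big\}.
\]
For fixed $\Delta$, $\theta=\Delta/(2\Delta-1)$ and $m\ge(1+\eps)\mDD$, the bound \eqref{eq:dd} is at most $((1+\eps)^{-1}+(1+\eps)^{-\Delta})^\Delta+o(1)$.

The extra factor $k^{1/\Delta^2}$ is a limitation of DD and not of the design.

\begin{theorem}\label{thm:ml}
Let $\theta<1/2$, $\Delta\to\infty$ and $m\ge(1+\eps)\eul^{-1}\Delta k(n/k)^{1/\Delta}$. Then w.h.p.\ $K$ is the only $k$-set with outcome $\partial K$ in $\cG_\Delta$, so exhaustive search finds it.
\end{theorem}

Hence $\minf$ is the sharp non-adaptive threshold whenever $\Delta\to\infty$ and $\theta\ne1/2$. The case $\theta<1/2$ was left open in \cite{G}.

\subsection{Counting Converse: Proof of Theorem \ref{thm:count}}

Pad the procedure with empty tests so that it uses exactly $M=\lfloor(1-\eps)\eul^{-1}\Delta k(n/k)^{1/\Delta}\rfloor$ tests. Note that $M\ge\Delta k$. The sequence of results determines the output and has at most $\Delta k$ positive entries. So the number of sets on which the procedure is correct is at most
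\[
\sum_{i\le\Delta k}\binom Mi\le\Big(\frac{\eul M}{\Delta k}\Big)^{\Delta k}\le(1-\eps)^{\Delta k}\Big(\frac nk\Big)^k\le(1-\eps)^{\Delta k}\binom nk .
\]
This is an $o(1)$ fraction of all $k$-sets.\hfill$\blacksquare$

\subsection{Converse for Non-Adaptive Designs: Proof of Theorem \ref{thm:dconv}}

Put $M=\Delta k^{1+1/\Delta}$. Since $\Delta\ge d+1$ and $\theta(1+\frac1{d+1})<1$, we have $M=o(n)$. Give each individual the weight
\[
w(x)=\sum_{a\in\partial x}\frac1{|a|}.
\]
Each non-empty test contributes $1$ to the total weight, so $\sum_xw(x)\le m\le(1-\eps/2)^2M$. By Markov's inequality, at least $\eps n/2$ individuals satisfy $w(x)\le(1-\eps/2)M/n$.

Fix such an $x$. Each of its tests has size at least $n/M\to\infty$, so $|a|-1\sim|a|$ uniformly. We use $1-(1-p)^s\ge(1+\frac1{ps})^{-1}$, and then the AM--GM inequality with the product padded to $\Delta$ factors by ones:
\begin{align*}
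\prod_{a\in\partial x}\big(1-(1-p)^{|a|-1}\big)^{-1}
&\le\prod_{a\in\partial x}\Big(1+\frac1{p(|a|-1)}\Big)
\le\Big(1+(1+o(1))\frac{w(x)}{p\Delta}\Big)^{\Delta}\\
&\le\Big(1+(1+o(1))(1-\eps/2)k^{1/\Delta}\Big)^{\Delta}
\le(1-\eps/3)^\Delta k .
\end{align*}
The last step uses $k^{1/\Delta}\to\infty$. Proposition~\ref{prop:main} with $U=V$ and $D=\Delta$ therefore applies with
\[
\frac{\mu}{(\Delta+1)^2}\ge\frac{\eps}{3}\cdot\frac{(1-\eps/3)^{-\Delta}}{(\Delta+1)^2}.
\]
The right-hand side is bounded away from zero, and it tends to infinity with $\Delta$.\hfill$\blacksquare$

\subsection{Achievability via DD: Proof of Theorem \ref{thm:dd}}\label{sec:dd}

We may assume $\ell\le1$. Given $K$, generate $\cG_\Delta$ in three independent steps.
\begin{enumerate}
\item Make $k\Delta$ independent uniform \emph{draws} of a test. The tests drawn form the set $P$ of positive tests.
\item Let the uninfected individuals make their choices. This determines $V_{0+}$.
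\item Deal the draws uniformly at random into $k$ \emph{hands} of size $\Delta$, one for each infected individual.
\end{enumerate}
If a set of $b$ draws is determined by the first two steps, then a given hand lies inside it with probability
\begin{equation}\label{eq:hand}
\binom b\Delta\Big/\binom{k\Delta}\Delta\le\Big(\frac b{k\Delta}\Big)^\Delta .
\end{equation}

Call a draw \emph{blocked} if its test is drawn more than once or contains a member of $V_{0+}$. DD finds every infected individual that holds an unblocked draw. Let $B$ be the number of blocked draws, let $Z=|V_{0+}|$, and let $W=k\Delta-|P|$ count the draws that repeat an earlier one. A test drawn $j\ge2$ times accounts for $j\le2(j-1)$ draws, so
\[
B\le2W+\Delta Z .
\]
Whatever the earlier draws, the $i$th draw is a repeat with probability at most $(i-1)/m$. Given all draws, the uninfected individuals survive independently, each with probability $(|P|/m)^\Delta\le\ell^\Delta$. Hence $B$ is stochastically dominated by a sum $Y$ of independent variables with values in $[0,\Delta]$, where
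\[
\Erw Y\le\frac{(k\Delta)^2}m+\Delta n\ell^\Delta\le k\Delta\beta,
\qquad\beta=\max\Big\{\ell+\frac nk\ell^\Delta,\ k^{-3/4}\Big\}.
\]
Thus $\Var Y\le k\Delta^2\beta$. With $\eta=k^{-1/16}$, Chebyshev's inequality gives
\[
\pr\big(B>(1+\eta)k\Delta\beta\big)\le\frac1{\eta^2k\beta}\le k^{-1/8}.
\]
By \eqref{eq:hand} and a union bound over the hands, DD fails with probability at most $k(1+\eta)^\Delta\beta^\Delta+k^{-1/8}$. This proves \eqref{eq:dd}, since $\eta\Delta\to0$ and $k^{1-3\Delta/4}\le k^{-1/2}$.

The bound \eqref{eq:dd} increases with $\ell$. For the second assertion we may therefore evaluate it at $\ell=(1+\eps)^{-1}\max\{k,n/k\}^{-1/\Delta}$. Then $k\ell^\Delta\le(1+\eps)^{-\Delta}$, and it suffices to check that $\frac nk\ell^{\Delta-1}=o(1/\Delta)$. In case (a) this quantity is at most $n^{1-\theta(2-1/\Delta)}=n^{-\Omega(1)}$, as $\theta$ is fixed and $\Delta$ is an integer. In case (b) it is at most $(1+\eps)^{1-\Delta}n^{1/\Delta}=\eul^{-\Omega(\Delta)}$.\hfill$\blacksquare$

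\subsection{A Converse for DD: Proof of Theorem \ref{thm:ddconv}}

We keep the notation of Section~\ref{sec:dd}. By Theorem~\ref{thm:count} we may assume $\ell\le3(k/n)^{1/\Delta}$, so that $\Delta\ell\to0$. Since $\Erw W\le k\Delta\ell=o(k)$, w.h.p.\ $|P|\ge k(\Delta-1)$. Given such draws, $Z$ is binomial with mean at least
\[
(n-k)\ell^\Delta(1-1/\Delta)^\Delta\ge(n-k)\ell^\Delta/4=\omega(k^{1-1/\Delta}).
\]
Fix a constant $C\ge3$ and put $z=\lceil Ck^{1-1/\Delta}\rceil=o(k)$. Then $Z\ge z$ w.h.p.

Given $P$ and $V_{0+}$, the first $z$ members of $V_{0+}$ make $z\Delta$ independent uniform choices in $P$. The expected number of repeats among them is at most $(z\Delta)^2/|P|=o(z\Delta)$. So w.h.p.\ the number $b$ of draws whose test meets $V_{0+}$ is at least $z\Delta/2$.

Condition on the first two steps, with $b\ge z\Delta/2$. Let $N$ count the hands that lie inside these $b$ draws. DD misses the owner of each such hand, and
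\[
\Erw N=k\binom b\Delta\Big/\binom{k\Delta}\Delta\ge k\Big(\frac{b-\Delta}{k\Delta}\Big)^\Delta\ge k\Big(\frac z{3k}\Big)^\Delta\ge\frac C3 .
\]
The events counted by $N$ are pairwise negatively correlated, because $\binom{b-\Delta}\Delta/\binom{k\Delta-\Delta}\Delta\le\binom b\Delta/\binom{k\Delta}\Delta$. Hence $\Var N\le\Erw N$ and $\pr(N=0)\le3/C$. As $C$ is arbitrary, DD fails w.h.p.

Finally, if $m\le c\,\mDD$, then
\[
n\ell^\Delta/k^{1-1/\Delta}\ge c^{-\Delta}k^{1/\Delta}\min\{1,n/k^2\},
\]
which diverges in each of the cases (c), (d) and (e).\hfill$\blacksquare$

\subsection{Exhaustive Search: Proof of Theorem \ref{thm:ml}}

Here $\ell^\Delta\le\eul^\Delta(1+\eps)^{-\Delta}k/n$, and $\ell=o(1)$. Fix $c>0$ with $(1-\theta)(1-c)>\theta$. A test is \emph{private} to $x$ if $x$ is its only infected member.

Reveal the choices of the infected individuals, with those of $x$ last. Each choice of $x$ is a repeat with conditional probability at most $\ell$, and otherwise gives $x$ a new private test. So $x$ has fewer than $c\Delta$ private tests with probability at most $2^\Delta\ell^{(1-c)\Delta}=o(1/k)$. Also $\Erw W\le k\Delta\ell$. We may thus condition on choices of the infected individuals for which each has at least $c\Delta$ private tests and $W=o(k\Delta)$.

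Any other $k$-set arises by exchanging $j\ge1$ infected individuals for $j$ uninfected ones. There are at most $\binom kj\binom nj\le(\eul^2n/k)^j(j/k)^{-2j}$ such exchanges. Fix one, put $N=j\Delta$, and let $u$ be the number of tests private to the individuals that leave. Then $\max\{cN,N-2W\}\le u\le N$.

For the outcome to stay the same, the $N$ choices of the newcomers must lie in $P$ and cover these $u$ tests. This has probability at most
\[
\frac{N!}{(N-u)!}\,m^{-u}\ell^{N-u}=\ell^N\Big(\frac jk\Big)^{2j}f,
\qquad f=\Big(\frac jk\Big)^{u-2j}\frac{N!}{(N-u)!\,N^u}.
\]
Since $u-2j\ge cN/2$, both factors of $f$ are at most $1$. If $j\le\eul^{-2/c}k$, the first is at most $\eul^{-N}$. Otherwise $u=(1-o(1))N$, and the second is $\eul^{-(1-o(1))N}$ by Stirling's formula. Both estimates are uniform. The expected number of other $k$-sets with outcome $\partial K$ is therefore at most
\[
\sum_{j\ge1}\Big(\eul^2\,\frac nk\,\ell^\Delta\,\eul^{-(1-o(1))\Delta}\Big)^j
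\le\sum_{j\ge1}\big(\eul^{2+o(\Delta)}(1+\eps)^{-\Delta}\big)^j=o(1).
\]
This proves the theorem.\hfill$\blacksquare$

\section{Non-Adaptive Group Testing with $\Gamma$-Sized Tests}

In this section $\Gamma$ is a constant. Recall that $d=\lfloor\theta/(1-\theta)\rfloor$.

\subsection{A Universal Lower Bound}

\begin{theorem}\label{thm:gconv}
Let $\Gamma\ge d+1$ and $m\le(1-\eps)\mG$. On every design with tests of size at most $\Gamma$, every algorithm fails w.h.p.\ if $\theta/(1-\theta)\notin\mathbb Z$, and with probability $\Omega(1)$ otherwise.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:gconv}}

Suppose first that $m\le(1-\eps)\frac{2n}{\Gamma+1}$. Among the $n'$ distinct neighbourhoods, at most one is empty and at most $m$ are singletons. Counting edges gives $\Gamma m\ge2n'-m-2$, so $n'\le(1-\eps)n+1$. By Lemma~\ref{lem:outcomes}, every algorithm fails w.h.p.

Now suppose that $m\le(1-\eps)(d+1)n/\Gamma$. Let $U$ consist of the individuals of degree at most $D=2(d+1)/\eps$. There are at most $(d+1)n$ edges, so $|U|\ge(1-\eps/2)n$. The weights
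\[
w(x)=\sum_{a\in\partial x}\frac1{|a\cap U|},\qquad x\in U,
\]
sum to at most $m$. Hence at most $(1-\eps)n$ of them reach $(d+1)/\Gamma$, and at least $\eps n/2$ members of $U$ satisfy $w(x)<(d+1)/\Gamma\le1$.

Such an $x$ has degree at most $d$, since every term of $w(x)$ is at least $1/\Gamma$. Each of its tests has $|a\cap U|\ge2$, since every term is less than $1$. Proposition~\ref{prop:main} therefore applies with constant $D$ and
\[
\mu\ge\frac{\eps}{2}\,np^{d+1}=\Theta\big(n^{\theta-(1-\theta)d}\big).
\]
The exponent is zero if $\theta/(1-\theta)$ is an integer, and positive otherwise.\hfill$\blacksquare$

\subsection{Algorithmic Bounds: Statements and Preliminaries}

We take $\Gamma\ge2$ and $m=O(n)$, since individual testing covers the other cases.

\begin{theorem}\label{thm:gdd}
If $m\ge\max\{2,d+1\}\,n/\Gamma$, then DD succeeds w.h.p.\ on $\cG_\Gamma$.
\end{theorem}

\begin{theorem}\label{thm:scomp}
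If $\theta<1/2$ and $m\ge2n/(\Gamma+1)$, then SCOMP succeeds w.h.p.\ on $\cG^*_\Gamma$.
\end{theorem}

All degrees in these designs are bounded, and the following standard fact suffices to control their dependencies. A double edge counts as a cycle.

\begin{lemma}\label{lem:tree}
In $\cG_\Gamma$ and in $\cG_\Gamma^*$, w.h.p.\ the ball of radius four around every infected individual is a tree.
\end{lemma}

\begin{IEEEproof}
In $\cG^*_\Gamma$, first fix the positions of the individuals of degree one; they lie on no cycle. Explore the ball around a given individual by revealing the matching one edge at a time. This takes $O(1)$ steps. In each step the new half-edge is uniform among $\Theta(n)$ free ones, of which $O(1)$ belong to vertices already seen. So the ball contains a cycle with probability $O(1/n)$. As $K$ is independent of the design, a union bound gives $O(k/n)=o(1)$.
\end{IEEEproof}

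\subsection{The Configuration Model: Proof of Theorem \ref{thm:gdd}}

Let $r=m\Gamma/n\ge\max\{2,d+1\}$ be the degree of the individuals. Fix the design, and let $x$ be an individual whose ball of radius four is a tree. The $r$ tests of $x$ lead into $r$ disjoint branches of this tree, each of bounded size.

Suppose that $x$ is infected and that the branch of some test $a$ contains no infected individual. Every other member of $a$ has a second test, which lies in that branch and is negative. So $x$ is the only survivor in $a$, and DD finds it.

For $x$ to be infected and missed, each of the $r$ branches must therefore contain an infected individual as well. This has probability $O((k/n)^{r+1})$. Summing over $x$ gives $O(n^{\theta-(1-\theta)r})=o(1)$, because $r>\theta/(1-\theta)$. Lemma~\ref{lem:tree} deals with the remaining individuals.\hfill$\blacksquare$

\subsection{The Matching-Based Model: Proof of Theorem \ref{thm:scomp}}

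There are $O(n)$ pairs of individuals at distance at most four. As $n(k/n)^2=o(1)$, w.h.p.\ no such pair is infected. Assume this and the conclusion of Lemma~\ref{lem:tree}.

Let $y$ be an uninfected survivor. Each of its tests contains an infected individual, and these individuals are within distance four of one another. So they coincide, and $\partial y\subseteq\partial x$ for a single infected $x$. The inclusion is strict. Indeed, the ball around $x$ is a tree, so equality would make $x$ and $y$ two individuals of degree one in the same test, which the design excludes.

The greedy stage of SCOMP starts with only infected individuals declared. As long as this remains so, the tests of an infected $x$ are all explained if $x$ is declared, and all unexplained otherwise, since infected individuals share no test. An uninfected survivor thus lies either in no unexplained test, or in strictly fewer than some infected individual. Hence SCOMP always declares an infected individual next. Every individual has a test, so SCOMP stops exactly when all of $K$ is declared.\hfill$\blacksquare$

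\subsection{Combining the Bounds}

For $\theta\ge1/2$ we have $d\ge1$ and $\mG=(d+1)n/\Gamma$, which is attained by Theorem~\ref{thm:gdd}. For $\theta<1/2$ we have $d=0$ and $\mG=2n/(\Gamma+1)$, which is attained by Theorem~\ref{thm:scomp}. By Theorem~\ref{thm:gconv}, $\mG$ is the threshold for every $\theta$ and every constant $\Gamma\ge d+1$, and SCOMP achieves it.

\section{Auxiliary Results}

We used two classical inequalities. In both, $S$ contains each element of a finite set independently with probability $p$.

\begin{lemma}[Harris \cite{Harris}]\label{lem:harris}
If the events $E_1,\dots,E_t$ are preserved under adding elements to $S$, then $\pr(E_1\cap\dots\cap E_t)\ge\prod_i\pr(E_i)$.
\end{lemma}

\begin{lemma}[Efron--Stein {\cite[Thm.~3.1]{BLM}}]\label{lem:es}
For every real-valued function $f$,
\[
\Var f(S)\le(1-p)\,\Erw\sum_{y\in S}\big(f(S)-f(S\setminus\{y\})\big)^2 .
\]
\end{lemma}

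The way this lemma is applied in Proposition~\ref{prop:main} follows the usual argument for self-bounding functions \cite[Ch.~3]{BLM}.

\section{Conclusion}

One variance bound and a weighting of the tests give the non-adaptive converses of \cite{G} under both constraints. The matching upper bounds follow from dealing out the tests of the infected individuals, or from inspecting a ball of radius four. For $\Delta$-divisible individuals, the analysis also shows that DD needs more tests than previously claimed when $\Delta$ is small and $\theta$ is not large. It does not determine the optimal number of tests for fixed $\Delta$ and $\theta<\Delta/(2\Delta-1)$, or for $\theta=1/2$ and $\Delta=O(\sqrt{\ln n})$.

\end{document}
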